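\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{{\bf The fastest traveling wave in the FitzHugh-Nagumo system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}:
We ask whether a traveling wave of the FitzHugh-Nagumo system in $\R^N$ can outrun the planar ones. In the sharp interface limit the answer depends on the ratio $\tau$ of the activator diffusivity to the inhibitor diffusivity. If $\tau\ge 3/2$ and a planar wave exists, then for all kinetic parameters and in every dimension no wave, whatever its shape, is faster than the fastest planar one. If $\tau\ge3$ and there is no planar wave, there is no wave at all. When the excited state is favored the speed limit holds for every $\tau\ge1$, and it fails for suitable parameters whenever $\tau<1$. The same bounds hold asymptotically for the reaction-diffusion system. For $\tau=1$ we deduce that all the fronts, and an explicit family of the pulses, that Chen, Choi and Fusco obtained by $\Gamma$-convergence remain the unique minimizers in higher dimensions.
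\end{quote}

\section{Introduction}

Excitable media carry planar fronts and pulses, and also wrinkled fronts, fingers and traveling spots \cite{CKN,HM,KM,OMK}. A basic question is which of these invades the rest state fastest. Two effects compete at a protruding part of a wave. Curvature slows it down, while the inhibitor escapes sideways and so speeds it up. For a scalar equation the comparison principle shows that the planar wave sets the limit. An activator-inhibitor system has no such principle.

We study this question for the FitzHugh-Nagumo system in $\R^N$, $N\geq2$:
\begin{equation}\label{fhn}
\left\{\begin{array}{rl}
u_t&=\displaystyle\Delta u+\frac1{\e^2}\,u(1-u)\Big(u-\frac12+\frac{\e A}{\sqrt2}\Big)-\frac{\sigma_0S}{\e}\,v,\\[2ex]
\tau v_t&=\Delta v-\gamma v+u .
\end{array}\right.
\end{equation}
Here $A,S,\gamma,\tau>0$, and $\sigma_0=\sqrt2/12$ is a normalization. The parameter $A$ is the driving force, $S$ is the strength of inhibition, and $\tau$ is the ratio of the diffusivity of $u$ to that of $v$. As $\e\to0$, the activator approaches the characteristic function of a set whose boundary moves with normal velocity $A-Sv-H$, where $H$ is the sum of the principal curvatures \cite{XC,XYC}. Write $x=(x_1,x')$. A set $E$ with outer normal $\nu=(\nu_1,\nu')$ travels in the direction $e_1$ with speed $c$ if
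\begin{equation}\label{tw}
H+c\nu_1=A-Sv\quad\mbox{on }\partial E,\qquad -\Delta v-\tau c\,\partial_1v+\gamma v=\chi_E\quad\mbox{in }\R^N .
\end{equation}

Planar waves have long been studied by singular perturbation methods; see for instance \cite{IMN}. For $\tau=1$ they can also be found by minimizing an exponentially weighted energy \cite{CC}. Chen, Choi and Fusco \cite{CCF} computed the $\Gamma$-limit of that energy in one dimension and determined when its minimizer is a front and when it is a pulse. They left higher dimensions open. The transverse instability of planar waves has been analyzed in \cite{CD,HM,OMK,TN,ZMM}, by linear or asymptotic methods that concern nearly flat interfaces. We know of no earlier sharp bound for the speed of solutions of \eqref{tw} with arbitrary shape.

We first describe the planar waves. For $c>0$ put
\begin{equation}\label{par}
b=\frac{\tau c}2,\qquad \mu=\sqrt{\gamma+b^2},\qquad \kappa=\kappa(c)=\frac{4\mu^3}{\tau S}.
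\end{equation}
If $\tau S>4\gamma\mu$, let $\ell=\ell(c)$ be the unique solution of
\begin{equation}\label{ell}
\frac S{2\mu}\int_0^\ell e^{-\mu z}\sinh bz\,dz=c .
\end{equation}
Otherwise let $\ell=\infty$. Define
\begin{equation}\label{Ac}
\cA(c)=c+\frac S{2\mu}\int_0^{\ell}e^{-(\mu+b)z}dz,\qquad c_*=\sup\{c>0:\ \cA(c)\le A\},
\end{equation}
with $c_*=0$ if this set is empty. If $c_*>0$, then $E_*=\{-\ell(c_*)<x_1<0\}$ travels with speed $c_*$. It is a front when $\ell=\infty$ and a pulse otherwise. For every $\tau>0$ it is the fastest planar wave, and $c_*=0$ means that no planar wave exists (Lemma~\ref{lem_planar}).

\medskip\noindent
{\em Definition:} A traveling wave of \eqref{tw} is a pair $(E,c)$ in which $c>0$ and $E$ is a set of positive measure contained in a half-space $\{x_1<M\}$. We require that the perimeter of $E$ in unit balls be uniformly bounded, and that \eqref{tw} hold weakly with $v$ bounded:
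\begin{equation}\label{weak}
\int_{\partial^*E}(\mathrm{div}\,X-\nu\cdot DX\,\nu)=\int_{\partial^*E}(A-Sv-c\nu_1)\,X\cdot\nu\quad\mbox{for all }X\in C^1_c(\R^N;\R^N).
\end{equation}

The half-space condition excludes tilted planar waves and V-shaped fronts, whose speed along $e_1$ is larger for purely geometric reasons. No symmetry, connectedness or stability is assumed. We shall work under any one of the following conditions:

\medskip\noindent
$(H1)$\quad $\tau\ge1$ and $A\ge S/2\gamma$;\\
$(H2)$\quad $\tau\ge3/2$ and $c_*>0$;\\
$(H3)$\quad $\tau\ge3$;\\
$(H4)$\quad $\tau\ge1$, $c_*>0$ and $\kappa(c_*)>2$.

\medskip\noindent
The inequality $A\ge S/2\gamma$ says that the excited state is at least as favorable as the rest state.

\begin{thm}\label{thm_main}
Assume one of $(H1)$--$(H4)$. Then every traveling wave $(E,c)$ of \eqref{tw} satisfies $c\le c_*$. If $c=c_*$ and $E$ is periodic in $x'$, then $E$ is a translate of $E_*$. If $x'$ is bounded on $E$, as for a spot or a finger, then $c<c_*$.
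\end{thm}

In particular, for $\tau\ge3$ a medium that carries no planar wave carries no traveling wave of any shape. The next theorem shows that the threshold $\tau=1$ in $(H1)$ is exact.

\begin{thm}\label{thm_sharp}
Let $\tau<1$ and $4\gamma^{3/2}<S<4\gamma^{3/2}/\tau$. If $A-S/2\gamma$ is positive and small, then $c_*>0$, and \eqref{tw} has a smooth non-planar front, periodic in $x'$, whose speed exceeds $c_*$.
\end{thm}

By a traveling wave of \eqref{fhn} we mean a nonzero bounded classical solution $(u,v)(x-cte_1)$, $c>0$, whose profile tends to $(0,0)$ as $x_1\to+\infty$, uniformly in $x'$.

\begin{thm}\label{thm_pde}
Assume that $A,S,\gamma,\tau$ satisfy one of $(H1)$--$(H4)$. Let $\e_n\to0$, $A_n\to A$ and $S_n\to S$. If \eqref{fhn} with parameters $\e_n,A_n,S_n$ has a traveling wave of speed $c_n$, then $\limsup c_n\le c_*$.
\end{thm}

Finally we return to the setting of \cite{CCF}, which corresponds to $\tau=1$, $A=\alpha c$ and $S=6\sqrt2\,\sigma c$. Let $\mathbb T$ be a flat torus of dimension $N-1$. For $E\subset\R\times\mathbb T$ with finite weighted volume and perimeter, the limiting functional of that paper takes the form
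\begin{equation}\label{Jstar}
J_c^*(E)=\frac{\sqrt2}{12}\Big(\int_{\partial^*E}e^{x_1}-\alpha\int_Ee^{x_1}\Big)+\frac\sigma2\int_Ee^{x_1}\big(\gamma-c^2\Delta-c^2\partial_1\big)^{-1}\chi_E .
\end{equation}
Let $c_f$ and $c_p$ denote the limiting front and pulse speeds found in \cite{CCF}.

\begin{thm}\label{thm_gamma}
Suppose that either $\alpha\ge3\sqrt2\sigma/\gamma>\alpha-1>0$ and $c=c_f$, or $3\sqrt2\sigma/\gamma>\alpha$, $1<\alpha\le6/5$ and $c=c_p$. Then $J_c^*\ge0$ for every $N$ and $\mathbb T$. Among sets of positive measure, $J_c^*$ vanishes only at the translates of the planar front, respectively pulse. Moreover $c=c_*$, and Theorems~\ref{thm_main} and \ref{thm_pde} apply.
\end{thm}

For $\tau=1$, exponential weights give a variational principle for the speed. This idea goes back to \cite{He} and was developed for gradient problems in \cite{CMN,LMN}. For $\tau\ne1$ no such principle is available. Our starting point is that one Pohozaev type identity survives, provided the weight is adapted to the inhibitor. In it the mismatch of the diffusivities appears as an anisotropic surface tension. We then estimate the nonlocal energy from below by a surface integral, discarding all interactions whose range in the $x_1$ direction exceeds $\ell$. This step loses nothing on the planar wave, and it reduces the problem to an inequality between two functions of the normal. Comparing a nonlocal energy with the perimeter along lines is a familiar device in the stationary theory \cite{DR,GR}. For the stationary sharp interface energy at balanced composition, the minimality of lamellae was recently proved by Reggiani \cite{Re}; that result is not used here.

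We do not settle every case. For $1\le\tau<3/2$ the pulses with $\kappa(c_*)\le2$ are not covered in general, although we expect the speed limit to hold for them. Our results concern traveling waves only, and not the initial value problem.

The paper is organized as follows. Section~\ref{planar} collects facts on planar waves. The main inequality is proved in Section~\ref{ineq} and applied in Section~\ref{limit} to Theorems~\ref{thm_main} and \ref{thm_gamma}. Section~\ref{diffuse} treats the system \eqref{fhn}, and Section~\ref{wrinkle} constructs the fronts of Theorem~\ref{thm_sharp}.

\section{Planar waves}\label{planar}

Let $G$ be the Green's function of $-\Delta+\mu^2$ in $\R^N$. It is positive and radial, it decreases pointwise as $\mu$ increases, and $\int G(z_1,z')\,dz'=e^{-\mu|z_1|}/2\mu$. For bounded $g$, the unique bounded solution of $-\Delta v-\tau c\,\partial_1v+\gamma v=g$ is
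\begin{equation}\label{L}
\cL g(x)=\int_{\R^N}e^{-bz_1}G(z)\,g(x-z)\,dz .
\end{equation}
For $E=\{-\ell<x_1<0\}$, the values of $\cL\chi_E$ on the leading and trailing interfaces are
\[
v_+=\frac1{2\mu}\int_0^\ell e^{-(\mu+b)z}dz,\qquad v_-=\frac1{2\mu}\int_0^\ell e^{-(\mu-b)z}dz .
\]
Thus \eqref{tw} reads $A=c+Sv_+$, together with $A=Sv_--c$ if $\ell<\infty$. Equation \eqref{ell} says that $c+Sv_+=Sv_--c$. Since $\int_0^\infty e^{-\mu z}\sinh bz\,dz=b/\gamma$, it has a finite solution exactly when $\tau S>4\gamma\mu$. Hence the slab of width $\ell(c)$ is a wave of speed $c$ if and only if $\cA(c)=A$.

The function $\cA$ is continuous and $\cA(c)>c$. So $c_*<\infty$, $\cA(c)>A$ for $c>c_*$, and $\cA(c_*)=A$ if $c_*>0$. Note also that $\kappa$ increases with $c$. With $h=b/\mu\in(0,1)$ and $L=\mu\ell$, the definition of $\ell$ gives
\begin{equation}\label{kap}
\kappa=\int_0^Le^{-z}\,\frac{\sinh hz}h\,dz\quad\mbox{if }\ell<\infty,\qquad\quad \kappa\ge\frac{\mu^2}\gamma>1\quad\mbox{if }\ell=\infty .
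\end{equation}

\begin{lemma}\label{lem_front}
If $A\ge S/2\gamma$, then $\ell(c)=\infty$ for every positive $c\ge c_*$.
\end{lemma}
\begin{proof}
If $\ell(c)<\infty$, then
\[
\cA(c)=\frac S2(v_++v_-)<\frac S{2\mu}\int_0^\infty e^{-\mu z}\cosh bz\,dz=\frac S{2\gamma}\le A .
\]
Hence $c<c_*$.
\end{proof}

\begin{lemma}\label{lem_der}
If $\tau S<4\gamma\mu$, then $\cA'(c)=1-1/\kappa$. If $\tau S>4\gamma\mu$, then
\begin{equation}\label{der}
\cA'(c)\tanh hL=1-\frac{1-\xi}\kappa,\qquad\mbox{where }\ \xi=\frac{(1+L)e^{-L}}{\cosh hL}.
\end{equation}
\end{lemma}
\begin{proof}
With $\gamma$ and $\ell$ fixed, we have $\partial_b\mu=b/\mu$ and
\[
\partial_bv_\pm=\mp\frac{1-(1+\mu\ell)e^{-(\mu\pm b)\ell}}{2\mu^3}.
\]
For $\ell=\infty$ the exponential term is absent, which gives the first claim. For $\ell<\infty$, differentiate both $\cA=c+Sv_+$ and $\cA=Sv_--c$, and subtract $e^{-2b\ell}$ times the second equation from the first. Since $\partial_\ell v_+=e^{-2b\ell}\partial_\ell v_-$, the terms containing $\ell'$ cancel. We are left with
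\[
(1-e^{-2b\ell})\cA'=1+e^{-2b\ell}-\kappa^{-1}\big(1+e^{-2b\ell}-2(1+\mu\ell)e^{-(\mu+b)\ell}\big),
\]
which is \eqref{der}.
\end{proof}

The next lemma gives a lower bound for the fastest planar wave that is independent of all parameters.

\begin{lemma}\label{lem_kappa}
If $c_*>0$, then $\kappa(c_*)\ge1-\frac2{3e^2}>\frac89$.
\end{lemma}
\begin{proof}
By \eqref{kap} we may assume $\ell(c_*)<\infty$. Then $\cA'(c_*)\ge0$, so $\kappa\ge1-\xi$ by \eqref{der}. Comparison of power series shows that for $0<z\le L$,
\[
\frac{\sinh hz}{hz}-1\le\frac{z^2}{L^2}\cdot\frac{\cosh hL-1}3 .
\]
Also $\int_0^Lze^{-z}dz=1-\xi\cosh hL$. Since $z^2e^{-z}\le4/e^2$, we have $\int_0^Lz^3e^{-z}dz\le2L^2/e^2$. Hence \eqref{kap} gives
\[
1-\xi\le\kappa\le1-\xi\cosh hL+\frac2{3e^2}(\cosh hL-1).
\]
It follows that $\xi\le2/(3e^2)$, and $\kappa\geq 1-\xi$ finishes the proof.
\end{proof}

\section{An inequality for weighted BV functions}\label{ineq}

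We use the weight
\[
\rho(x)=e^{2bx_1}\eta(x'),\qquad\eta(x')=\exp\big(-\delta\sqrt{1+|x'|^2}\big),
\]
in one of two settings: either $\Omega=\R^N$ and $0\le\delta\le\sqrt\gamma$, or $\Omega=\R\times\mathbb T$ and $\delta=0$. Integrals in $x$ are taken over $\Omega$, and integrals in $z$ over $\R^N$. Note that $\eta(x'+z')\le e^{\delta|z|}\eta(x')$. Constants denoted by $C$ do not depend on $\delta$ and are locally uniform in $c>0$.

Let $BV_\rho$ be the set of functions $f:\Omega\to[0,1]$ of locally bounded variation with $\int\rho f+\int\rho|Df|<\infty$. For such $f$,
\begin{equation}\label{poin}
2b\int\rho f=-\int\rho\,\partial_1f\le\int\rho|\partial_1f| .
\end{equation}
For a function $\Phi$ on the unit sphere we write $\int\rho\,\Phi(Df)$ for $\int\rho\,\Phi(Df/|Df|)\,d|Df|$. Our aim is a sharp lower bound for
\begin{equation}\label{F}
\cF(f)=\int\rho\,\varphi(Df)+\frac S2\int\rho f\cL f,\qquad \varphi(\nu)=|\nu'|^2+\frac{\nu_1^2}\tau .
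\end{equation}

Let $K$ be a kernel depending only on $|z_1|$ and $|z'|$, with $0\le K\le G$. Put $w(z)=\sinh(bz_1)/(bz_1)$ and
\[
m_K=\int K(z)\cosh bz_1\,dz,\qquad I_K(\nu)=\frac12\int K(z)\,w(z)\,|z\cdot\nu|\,dz .
\]
These integrals converge because $b<\mu$.

\begin{lemma}\label{lem_cov}
For $f\in BV_\rho$,
\[
\int\rho f\cL f\ge(m_K-C\delta)\int\rho f^2-\int\rho\,I_K(Df).
\]
\end{lemma}
\begin{proof}
Write $f_\pm(x)=f(x\pm z/2)$. By \eqref{L} and a shift of variables,
\begin{equation}\label{cov1}
\int\rho f\cL f=\int G(z)\int e^{2bx_1}\eta(x'+z'/2)f_+f_-\,dx\,dz\ge\int K(z)e^{-\delta|z|/2}\int\rho f_+f_-\,dx\,dz .
\end{equation}
Since $0\le f\le1$, we have $2f_+f_-\ge f_+^2+f_-^2-|f_+-f_-|$. Moreover,
\[
\int\rho\,(f_+^2+f_-^2)\ge2e^{-\delta|z|/2}\cosh bz_1\int\rho f^2
\]
and
\begin{equation}\label{cov2}
\int\rho\,|f_+-f_-|\le\int_{-1/2}^{1/2}\int\rho(x-rz)\,d|z\cdot Df|(x)\,dr\le e^{\delta|z|/2}w(z)\int\rho\,|z\cdot Df| .
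\end{equation}
Insert these bounds in \eqref{cov1} and use $e^{-\delta|z|}\ge1-\delta|z|$.
\end{proof}

The quantity $I_K(\nu)$ depends only on $t=|\nu_1|$ and $s=|\nu'|$. We write it as $I_K(t,s)$, a function homogeneous of degree one on $t,s\ge0$.

\begin{lemma}\label{lem_I}
$I_K(t,s)$ is nondecreasing in $t$, and for $s>0$,
\begin{equation}\label{excess}
I_K(t,s)-t\,I_K(1,0)\le\frac{s^2}{2\mu^2\big(\sqrt{\mu^2t^2+\gamma s^2}+\mu t\big)} .
\end{equation}
This is also valid for $b=0$, with $w=1$ and $\gamma=\mu^2$.
\end{lemma}
\begin{proof}
Averaging over $z_2\mapsto-z_2$ gives $I_K(t,s)=\frac12\int Kw\max(t|z_1|,s|z_2|)\,dz$, which is nondecreasing in $t$. The left side of \eqref{excess} equals $\frac12\int Kw\,(s|z_2|-t|z_1|)_+dz$ and so increases with $K$. It therefore suffices to take $K=G$ and $t^2+s^2=1$.

We have $w=\frac12\int_{-1}^1e^{rbz_1}dr$. The integral of $Ge^{rbz_1}$ over the hyperplane $\{z\cdot\nu=y\}$ is $e^{rb\nu_1y-k|y|}/2k$, where $k=\sqrt{\mu^2-r^2b^2s^2}$. Hence
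\[
\int Ge^{rbz_1}|z\cdot\nu|\,dz=\frac{k^2+r^2b^2t^2}{k(\mu^2-r^2b^2)^2}=\frac1{\mu^2}\,\frac d{dr}\Big(\frac{rk}{\mu^2-r^2b^2}\Big).
\]
Integrating in $r$, we obtain
\[
I_G(t,s)=\frac{\sqrt{\mu^2t^2+\gamma s^2}}{2\mu^2\gamma}.
\]
Thus \eqref{excess} is an equality for $K=G$.
\end{proof}

We now choose $K=G\,\chi_{\{|z_1|<\ell\}}$ with $\ell=\ell(c)$, and write $m,I$ for $m_K,I_K$. Set $\theta=\frac1\tau-\frac S2I(1,0)$. Integration in $z'$ gives
\[
m=\frac1\mu\int_0^\ell e^{-\mu z}\cosh bz\,dz,\qquad 2b\theta=c-\frac S{2\mu}\int_0^\ell e^{-\mu z}\sinh bz\,dz .
\]
By \eqref{ell} and \eqref{Ac},
\begin{equation}\label{theta}
\theta\ge0,\qquad\frac S2m+2b\theta=\cA(c).
\end{equation}
Define
\[
Y(t,s)=\tau\Big(\theta t+\frac S2I(t,s)\Big)=t+\frac{\tau S}2\big(I(t,s)-tI(1,0)\big).
\]
Then $Y(1,0)=1$. By Lemma~\ref{lem_I}, $Y$ is nondecreasing in $t$ and
\begin{equation}\label{Y}
Y(t,s)\le t+\frac{s^2}{\kappa\big(\sqrt{t^2+\gamma s^2/\mu^2}+t\big)}\le t+\frac{s^2}{2\kappa t}.
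\end{equation}

\medskip\noindent
{\em Definition:} A speed $c>0$ is {\em admissible} if one of the following holds:
\[
\begin{array}{ll}
\mbox{(a) } \tau\ge1\mbox{ and }\kappa>\mu/\sqrt\gamma;\qquad&\mbox{(b) }\tau\ge1\mbox{ and }\kappa>2;\\[.5ex]
\mbox{(c) }\tau\ge3/2\mbox{ and }\kappa>8/9;&\mbox{(d) }\tau\ge3\mbox{ and }\kappa>1/4 .
\end{array}
\]

\begin{lemma}\label{lem_tension}
If $c$ is admissible, $t^2+s^2=1$ and $s>0$, then $Y(t,s)<t^2+\tau s^2=\tau\varphi(\nu)$.
\end{lemma}
\begin{proof}
In case (a), use $\sqrt{t^2+\gamma s^2/\mu^2}+t\ge(1+t)\sqrt\gamma/\mu$ in \eqref{Y}. This gives $Y<t+s^2/(1+t)=1\le t^2+\tau s^2$.

In cases (b), (c) and (d), let $t_0=\frac12$, $\frac34$ and $1$ respectively. Then $1/(2\kappa t_0)$ is less than $\frac12$, $\frac34$ and $2$ respectively. If $t\le t_0$, then $Y(t,s)\le Y(t_0,s)\le t_0+s^2/(2\kappa t_0)$. In the three cases this is less than
\[
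\tfrac12+\tfrac12s^2,\qquad\tfrac34+\tfrac34s^2,\qquad1+2s^2,
\]
and each of these is at most $1+(\tau-1)s^2$. If $t>t_0$, we are in case (b) or (c), and
\[
Y-t\le\frac{s^2}{2\kappa t_0}<\Big(\tau-\frac12\Big)s^2\le\Big(\tau-\frac t{1+t}\Big)s^2=t^2+\tau s^2-t .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_key}
Let $f\in BV_\rho$. If $c$ is admissible, or if $f$ depends only on $x_1$, then
\begin{equation}\label{key}
\cF(f)\ge\big(\cA(c)-C\delta\big)\int\rho f^2 .
\end{equation}
Suppose that $c$ is admissible, $\delta=0$, and equality holds for $f=\chi_E$ with $|E|>0$. Then $\Omega=\R\times\mathbb T$ and $E$ is a translate of $\{-\ell(c)<x_1<0\}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem_cov} and the definition of $Y$ give
\[
\cF(f)\ge\int\rho\,\Big(\varphi-\frac Y\tau\Big)(Df)+\theta\int\rho|\partial_1f|+\Big(\frac S2m-C\delta\Big)\int\rho f^2 .
\]
The function $\varphi-Y/\tau$ vanishes at $\pm e_1$. For admissible $c$ it is positive elsewhere, by Lemma~\ref{lem_tension}. Now \eqref{key} follows from \eqref{poin}, \eqref{theta} and $f\ge f^2$.

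In the case of equality, $D\chi_E$ is parallel to $e_1$, so $\chi_E$ depends only on $x_1$. Since $\int\rho\chi_E<\infty$, this forces $\Omega=\R\times\mathbb T$. Thus $E=E_1\times\mathbb T$, where $E_1\ne\R$ is a locally finite union of intervals. Equality in \eqref{cov1} means that $f_+f_-=0$ a.e.\ whenever $|z_1|>\ell$, so $E_1$ has diameter at most $\ell$. If two consecutive jumps of $\chi_{E_1}$ were at a distance $d<\ell$, they would cancel in $f_+-f_-$, and \eqref{cov2} would be strict for $d<z_1<\ell$. Hence $E_1$ is an interval of length $\ell$, which is a left half-line if $\ell=\infty$.
\end{proof}

\begin{lemma}\label{lem_gap}
Assume one of $(H1)$--$(H4)$.\\
(i) If $c_*>0$, then every $c\ge c_*$ is admissible.\\
(ii) For each compact interval in $(c_*,\infty)$ there is a $\lambda>A$ such that, for all $c$ in that interval and all $f\in BV_\rho$,
\begin{equation}\label{gap}
\cF(f)\ge(\lambda-C\delta)\int\rho f^2 .
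\end{equation}
\end{lemma}
\begin{proof}
Under $(H1)$, Lemma~\ref{lem_front} and \eqref{kap} give $\kappa\ge\mu^2/\gamma>\mu/\sqrt\gamma$ for all positive $c\ge c_*$, so (a) holds. Under $(H4)$ we have (b). Under $(H2)$, and under $(H3)$ with $c_*>0$, Lemma~\ref{lem_kappa} gives (c). This proves (i).

For admissible $c$, (ii) follows from \eqref{key}, because $\cA$ is continuous and exceeds $A$ on $(c_*,\infty)$. The only remaining case is $\tau\ge3$, $c_*=0$ and $\kappa(c)\le\frac14$.

In this case define $\mu_0$ by $\tau S=16\mu_0^3$, so that $\mu\le\mu_0$. Let $G_0\le G$ be the Green's function of $-\Delta+\mu_0^2$. Put $L_0=0.95$ and
\[
K=\frac{G_0\,\chi_{\{\mu_0|z_1|<L_0\}}}{\cosh bz_1}.
\]
We have $w\le\cosh bz_1$ and $\int_0^{L_0}ze^{-z}dz<\frac14$. Apply Lemma~\ref{lem_I}, with $b=0$ and $\mu=\mu_0$, to the kernel $G_0\chi_{\{\mu_0|z_1|<L_0\}}$. For $t^2+s^2=1$ this gives
\[
\frac{\tau S}2I_K(t,s)\le\frac{\tau S}2I_K(1,s)\le8\mu_0^3\Big(\frac1{8\mu_0^3}+\frac{s^2}{4\mu_0^3}\Big)=1+2s^2\le\tau\varphi(\nu).
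\]
By Lemma~\ref{lem_cov}, \eqref{gap} holds with $\lambda=Sm_K/2$. This number does not depend on $c$, and
\[
\tau\lambda=8\mu_0(1-e^{-L_0})>4.9\,\mu_0 .
\]
It remains to check that $\lambda>A$. Put $\mu_1=4^{1/3}\mu_0$. Since $\mu_1>\mu$, there is a $c_1>c$ with $\mu(c_1)=\mu_1$. Let $h_1=\tau c_1/2\mu_1\in(0,1)$. As $c_*=0$ and $\tau S=4\mu_1^3$, \eqref{Ac} gives
\[
\tau A<\tau\cA(c_1)\le\mu_1\Big(2h_1+\frac2{1+h_1}\Big)\le3\mu_1<4.8\,\mu_0 .\qedhere
\]
\end{proof}

\section{Traveling waves of the limiting problem}\label{limit}

The weight $e^{2bx_1}=e^{\tau cx_1}$ is chosen because it makes $\cL$ symmetric and $(\partial_1+b)\cL$ antisymmetric. The factor $\eta$ perturbs this only slightly.

\begin{lemma}\label{lem_skew}
If $g$ is bounded and $\int\rho g^2<\infty$, then
\[
\int\rho\,(\cL g)^2\le C\int\rho g^2,\qquad\Big|\int\rho\,g\,(\partial_1+b)\cL g\Big|\le C\delta\int\rho g^2 .
\]
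\end{lemma}
\begin{proof}
Let $\tilde g=e^{bx_1}g$. By \eqref{L}, $e^{bx_1}\cL g=G*\tilde g$ and $e^{bx_1}(\partial_1+b)\cL g=\partial_1G*\tilde g$. The first estimate is Young's inequality for the integrable kernel $Ge^{\delta|z|/2}$. Since $\partial_1G$ is odd, the second integral equals
\[
\frac12\iint\big(\eta(x')-\eta(y')\big)\,\partial_1G(x-y)\,\tilde g(x)\tilde g(y)\,dx\,dy .
\]
With $z=x-y$ we have $|\eta(x')-\eta(y')|\le\delta|z|e^{\delta|z|/2}\sqrt{\eta(x')\eta(y')}$. Young's inequality applies again.
\end{proof}

\begin{lemma}\label{lem_poho}
Let $(E,c)$ be a traveling wave of \eqref{tw}, with any $\tau>0$. For $\Omega=\R^N$ and all small $\delta>0$, we have $\chi_E\in BV_\rho$ and
\begin{equation}\label{poho}
\cF(\chi_E)=\big(A+O(\delta)\big)\int_E\rho .
\end{equation}
This also holds with $\delta=0$ if $x'$ is bounded on $E$, or if $E$ is periodic in $x'$ and $\Omega=\R\times\mathbb T$.
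\end{lemma}
\begin{proof}
Put $V=\int_E\rho$ and $P=\int_{\partial^*E}\rho$. In each case they are finite by the definition of a traveling wave. A cut-off argument therefore allows $X=\rho e_1$ in \eqref{weak}. For this field,
\[
\mathrm{div}\,X-\nu\cdot DX\,\nu=2b\rho|\nu'|^2+O(\delta)\rho .
\]
By the divergence theorem and Lemma~\ref{lem_skew},
\[
\int_{\partial^*E}\rho\nu_1=2bV,\qquad\int_{\partial^*E}\rho v\nu_1=\int_E\rho\,(\partial_1v+2bv)=b\int_E\rho v+O(\delta)V .
\]
Dividing \eqref{weak} by $2b=\tau c$, we obtain $\cF(\chi_E)=AV+O(\delta)(P+V)$. Since $\cF(\chi_E)\ge\min(1,1/\tau)P$, it follows that $P\le CV$ for small $\delta$. This proves \eqref{poho}.
\end{proof}

\begin{lemma}\label{lem_planar}
For every $\tau>0$, each traveling wave of the form $E=E_1\times\R^{N-1}$ has speed $c\le c_*$.
\end{lemma}
\begin{proof}
On $\Omega=\R\times\mathbb T$, \eqref{poho} and \eqref{key} give $A\ge\cA(c)$.
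\end{proof}

\noindent{\em Proof of Theorem~\ref{thm_main}.}
Suppose $c>c_*$. Then \eqref{poho} and \eqref{gap} give $\lambda\le A+C\delta$ for all small $\delta>0$, which contradicts $\lambda>A$.

Now let $c=c_*$, and suppose that $E$ is periodic in $x'$ or that $x'$ is bounded on $E$. The speed is admissible by Lemma~\ref{lem_gap}(i), and $\cA(c)=A$. By \eqref{poho} with $\delta=0$, equality holds in \eqref{key}. Lemma~\ref{lem_key} then shows that $E$ is a translate of $E_*$ in the first case, and that the second case cannot occur. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem~\ref{thm_gamma}.}
Take $\tau=1$, $A=\alpha c$, $S=6\sqrt2\,\sigma c$ and $\delta=0$. After the dilation $x\mapsto x/c$, the functional $J_c^*(E)$ becomes a positive multiple of $\cF(\chi_E)-A\int_E\rho$. By Lemma~\ref{lem_key}, the assertions about $J_c^*$ follow once we know that $\cA(c)=A$ and that $c$ is admissible.

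The equation that defines $c_f$ in \cite[Section 6]{CCF} reads $A=c+S(1-b/\mu)/2\gamma$ in our notation. The hypothesis $\alpha\ge3\sqrt2\sigma/\gamma$ is $A\ge S/2\gamma$, and it then gives $S\le4\gamma\mu$. Thus $\ell=\infty$ and $\cA(c)=A$, and (a) holds by \eqref{kap}.

The equations that define $c_p$ and the pulse width in \cite[Lemma 7.2]{CCF} read $A=c+Sv_+=Sv_--c$. So $\ell=\ell(c)<\infty$ and $\cA(c)=A$. Moreover
\[
\alpha=\frac{\int_0^Le^{-z}\cosh hz\,dz}{\int_0^Le^{-z}\sinh hz\,dz}\ge\coth hL .
\]
Since $\alpha\le6/5$, we get $e^{-(1+h)L}\le e^{-2hL}\le1/11$. The denominator above equals $h\kappa$ by \eqref{kap}, and therefore
\[
\kappa=\frac{1-e^{-(1+h)L}}{(\alpha-1)\,h(1+h)}\ge\frac{10}{11}\cdot\frac52>2 .
\]
Thus (b) holds.

In both cases $\kappa>1$ on $[c,\infty)$. By Lemma~\ref{lem_der}, $\cA$ is strictly increasing there, so $c=c_*$. Hence $(H1)$ holds for the front and $(H4)$ for the pulse. \hfill$\Box$

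\section{Traveling waves of the reaction-diffusion system}\label{diffuse}

In this section $\e,A,S$ stand for $\e_n,A_n,S_n$ until the final step. The constants $C$ and the terms $o(1)$ are uniform in $n$. Let
\[
W(u)=\tfrac14u^2(1-u)^2,\qquad f(u)=3u^2-2u^3,\qquad\mbox{so that }\ \sigma_0|f'|=\sqrt{2W}.
\]
The profile of a traveling wave of \eqref{fhn} satisfies $v=\cL u$ and
\begin{equation}\label{prof}
-\e\Delta u-\e c\,\partial_1u+\frac{W'(u)}\e=\sigma_0\big(Af'(u)-Sv\big).
\end{equation}

\begin{lemma}\label{lem_apriori}
For small $\e$, every traveling wave satisfies $-C\e\le u\le1+C\e$ and $c\le C$. Moreover $u$, $v$, their gradients and $D^2u$ are $O(e^{-2bx_1})$ as $x_1\to+\infty$, with a constant that may depend on the wave.
\end{lemma}
\begin{proof}
Let $g(u)=u(1-u)(u-\frac12+\e A/\sqrt2)$. Then \eqref{prof} reads $-\e^2(\Delta u+c\,\partial_1u)=g(u)-\e\sigma_0Sv$, and $\|v\|_\infty\le\|u\|_\infty/\gamma$. The maximum principle for bounded solutions gives
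\[
g(\sup u)\ge-\e\sigma_0S\|v\|_\infty,\qquad g(\inf u)\le\e\sigma_0S\|v\|_\infty .
\]
Since $g$ is cubic, this implies first $\|u\|_\infty\le2$ and then $-C\e\le u\le1+C\e$.

Fix $C_0>2\sigma_0S/\gamma$. The cubic $g+\e C_0$ has zeros $u_-<u_0<u_+$ within $O(\e)$ of $0,\frac12,1$. We have $u_->0$ and $\sup u<u_+$. The scalar equation $\e^2(U_t-\Delta U)=g(U)+\e C_0$ has a decreasing planar front $U$ from $u_+$ to $u_-$, with speed
\[
\bar c=\frac{u_++u_--2u_0}{\sqrt2\,\e}\le C .
\]
The function $u(x-cte_1)$ is a subsolution of this equation, and at $t=0$ it lies below a translate of $U$. Hence $u(x)\le U(x_1+(c-\bar c)t-M)$ for some $M$ and all $t>0$. If $c>\bar c$, it follows that $u\le u_-$, so $|u|\le C\e$. Where $|u|\le\frac1{10}$ we can write $g(u)=-a(x)u$ with $a\ge\frac14$. The maximum principle then gives $\|u\|_\infty\le4\e\sigma_0S\|u\|_\infty/\gamma$, so $u\equiv0$. This contradiction shows that $c\le\bar c$.

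Finally choose $M$ such that $|u|\le\frac1{10}$ for $x_1\ge M$. Let $\zeta=e^{-2bx_1}+k$ with $k>0$. Since $c$ is bounded, for small $\e$ we have
\[
-\e^2(\Delta+c\,\partial_1)\zeta+a\zeta\ge\zeta/8,\qquad(-\Delta-2b\,\partial_1+\gamma)\zeta=\gamma\zeta\quad\mbox{in }\{x_1\ge M\}.
\]
Let $M_u$ and $M_v$ be the suprema of $|u|/\zeta$ and $|v|/\zeta$ over this half-space. The maximum principle gives $M_u\le B+8\e\sigma_0SM_v$ and $M_v\le B+M_u/\gamma$, with $B$ independent of $k$. For small $\e$ this bounds $M_u$ and $M_v$. Let $k\to0$ and apply interior elliptic estimates.
\end{proof}

From now on we assume that $c$ stays in a compact subset of $(0,\infty)$. We take $\Omega=\R^N$ and $\delta=\e$, and we write $f$ for $f(u)$. By Lemma~\ref{lem_apriori}, $0\le f\le1$. Put
\[
p=\sqrt\e\,|\nabla u|,\qquad q=\sqrt{2W(u)/\e},\qquad\cE=\frac12\int\rho\,(p^2+q^2)\in(0,\infty).
\]
Then $pq=\sigma_0|\nabla f|$ and $f\in BV_\rho$. Both $(u-f)^2$ and $f-f^2$ are at most $CW(u)$. Together with \eqref{poin} and Lemma~\ref{lem_skew}, this gives
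\begin{equation}\label{sizes}
\int\rho\,(f+u^2+v^2)\le C\cE,\qquad\int\rho\,\big((u-f)^2+f-f^2\big)\le C\e\cE .
\end{equation}

The next lemma is a weighted discrepancy estimate in the spirit of \cite{HT}. It uses Modica's theorem \cite{Mo}: if $W\ge0$ is smooth, every bounded entire solution of $\Delta u=W'(u)$ satisfies $|\nabla u|^2\le2W(u)$.

\begin{lemma}\label{lem_disc}
$\int\rho\,p\,(p-q)_+=o(1)\,\cE$.
\end{lemma}
\begin{proof}
For any choice of points $x_n$, the functions $u(x_n+\e x)$ are bounded in $C^{1,1/2}$. Along a subsequence they converge in $C^1_{loc}$ to a bounded entire solution of $\Delta u=W'(u)$. By Modica's theorem,
\[
d:=\sup\big(\e|\nabla u|-\sqrt{2W(u)}\big)_+\to0 .
\]
Let $r=\sqrt{d+\e}$ and $Z=\{\min(|u|,|1-u|)<r\}$. Outside $Z$ we have $\sqrt{2W(u)}\ge r/C$, so $(p-q)_+\le d/\sqrt\e\le Crq$. This region contributes at most $Cr\cE$.

It remains to show that $\int_Z\rho p^2=o(1)\cE$. Let $j$ be the continuous function with $j(u)=u$ for $u\le r$, $j(u)=u-1$ for $u\ge1-r$, and $j$ affine in between. Then $jW'\ge0$ and $|j|\le C\sqrt W$. On $Z$ we have $j'(u)=1$, and elsewhere $j'(u)\ge-Cr$. Multiply \eqref{prof} by $\rho j(u)$ and integrate. Using \eqref{sizes}, we find
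\[
\int_Z\rho p^2-Cr\cE\le C\int\rho\sqrt{W(u)}\,\big(\e|\nabla u|+\sqrt{W(u)}+|v|\big)\le C\sqrt\e\,\cE .\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm_pde}.}
Suppose the conclusion fails. By Lemma~\ref{lem_apriori}, along a subsequence $c_n$ lies in a compact interval of $(c_*,\infty)$. Multiply \eqref{prof} by $\rho\,\partial_1u$ and integrate by parts, which Lemma~\ref{lem_apriori} permits. By Lemma~\ref{lem_skew},
\[
-\int\rho v\,\partial_1u=b\int\rho uv+O(\delta)\int\rho u^2 .
\]
After division by $-2b$ we obtain
\begin{equation}\label{poho2}
\int\rho\Big(\frac{p^2+q^2}2-\Big(1-\frac1\tau\Big)\e(\partial_1u)^2\Big)+\frac{\sigma_0S}2\int\rho\,u\cL u=\sigma_0A\int\rho f+O(\e)\cE .
\end{equation}
Where $\nabla u\neq0$ let $\varphi=\varphi(\nabla u/|\nabla u|)\in[1/\tau,1]$, and elsewhere let $\varphi=1$. The first bracket in \eqref{poho2} equals
\[
\frac{p^2+q^2}2-(1-\varphi)p^2=\varphi\,pq+\frac{(p-q)^2}2-(1-\varphi)\,p\,(p-q).
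\]
By Lemma~\ref{lem_disc}, the integral of the last term is bounded below by $-o(1)\cE$. By \eqref{sizes} and Lemma~\ref{lem_skew}, replacing $u\cL u$ by $f\cL f$ costs $O(\sqrt\e)\cE$. Replacing $A_n,S_n$ by their limits $A,S$ costs $o(1)\cE$. Therefore
\begin{equation}\label{last}
\sigma_0\cF(f)+\frac12\int\rho\,(p-q)^2\le\sigma_0A\int\rho f+o(1)\cE .
\end{equation}
Since $\cE=\sigma_0\int\rho|Df|+\frac12\int\rho(p-q)^2$, the left side of \eqref{last} is at least $\cE/\tau$. Hence $\cE\le C\int\rho f$. Now \eqref{last}, \eqref{gap} and \eqref{sizes} give $(\lambda-A)\int\rho f\le o(1)\int\rho f$. This is impossible, because $\lambda>A$ and $\int\rho f>0$. \hfill$\Box$

\section{Wrinkled fronts}\label{wrinkle}

We finish with the case $\tau<1$. That a cellular front may outrun a flat one is a familiar prediction for flames \cite{Si}. Here it follows from a bifurcation argument.

\medskip
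\noindent{\em Proof of Theorem~\ref{thm_sharp}.}
It suffices to take $N=2$, since the resulting front extends trivially to higher dimensions. Write $x=(x_1,y)$. As $\tau S<4\gamma^{3/2}$, we have $\ell=\infty$ and $\cA'=1-1/\kappa>0$ for all $c$. Also $\cA(0^+)=S/2\gamma$. So if $A-S/2\gamma$ is positive and small, then $c_*$ is positive and small, and $S>4\mu^3$ at $c=c_*$.

Let $E=\{x_1<\psi(y)\}$ and $D_s\psi=\psi(y)-\psi(y-s)$. By \eqref{L}, problem \eqref{tw} becomes
\begin{equation}\label{graph}
-\Big(\frac{\psi'}{\sqrt{1+\psi'^2}}\Big)'+c\Big(\frac1{\sqrt{1+\psi'^2}}-1\Big)+\cA(c)-A-S\int_\R\int_0^{D_s\psi}e^{-br}G(r,s)\,dr\,ds=0 .
\end{equation}
We look for $\psi(y)=\phi(ky)$, where $\phi$ is an even, $2\pi$-periodic $C^2$ function of mean zero. The unknown is $(\phi,c)$ and the parameter is $k$. The pair $(0,c_*)$ is a solution for every $k$.

The left side of \eqref{graph} is a smooth map into the even, continuous, $2\pi$-periodic functions near this trivial branch. To see this for the nonlocal term, put $Q=D_s\phi/s$, which is a bounded linear function of $\phi$. In the variable $ky$ the double integral equals
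\[
\frac1k\int_\R sQ\int_0^1e^{-bsQr}\,G(sQr,s/k)\,dr\,ds .
\]
Here $G(sQr,s/k)=\frac1{2\pi}K_0\big(\mu|s|\sqrt{Q^2r^2+k^{-2}}\big)$, with $K_0$ the modified Bessel function. For small $Q$, each derivative of the integrand with respect to $(Q,k,c)$ is bounded by an integrable function of $s$.

The linearization at $(0,c_*)$ is a compact perturbation of the isomorphism $(\phi,\dot c)\mapsto-k^2\phi''+\cA'(c_*)\dot c$. It maps $(\cos n\,\cdot\,,0)$ to $\Lambda(nk)\cos n\,\cdot\,$, where
\[
\Lambda(k)=k^2-S\int_\R G(0,s)(1-\cos ks)\,ds=k^2\Big(1-\frac S{2\mu\mu_k(\mu+\mu_k)}\Big),\qquad\mu_k=\sqrt{\mu^2+k^2}.
\]
The last factor has positive derivative for $k>0$, and it increases from $1-S/4\mu^3<0$ to $1$. So $\Lambda$ has exactly one positive zero $k_0$, and $\Lambda'(k_0)>0$. At $k=k_0$ the kernel is spanned by $(\cos,0)$, the range has codimension one, and the transversality condition holds. The Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CR} gives solutions, for small $a\ne0$, with
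\[
\phi=a\cos+\,o(a)\ \mbox{ in }C^2,\qquad c\to c_*,\qquad k\to k_0\quad\mbox{as }a\to0 .
\]
Differentiating \eqref{graph} shows that they are smooth.

To locate their speed, take the mean $\langle\cdot\rangle$ of \eqref{graph} over a period. The substitution $(y,s)\mapsto(y-s,-s)$ changes the sign of $D_s\psi$, and so
\[
\cA(c)-A=c\Big\langle1-\frac1{\sqrt{1+\psi'^2}}\Big\rangle-S\Big\langle\int_\R\int_0^{|D_s\psi|}\sinh(br)\,G(r,s)\,dr\,ds\Big\rangle .
\]
Divide by $\langle\psi'^2\rangle$ and let $a\to0$. Since $G(r,s)\le G(0,s)$, dominated convergence applies. Using $\Lambda(k_0)=0$, we get
\[
\lim_{a\to0}\frac{\cA(c)-A}{\langle\psi'^2\rangle}=\frac{c_*}2-\frac{Sb}{k_0^2}\int_\R G(0,s)(1-\cos k_0s)\,ds=\frac{c_*}2-b=\frac{(1-\tau)\,c_*}2>0 .
\]
Thus $\cA(c)>A=\cA(c_*)$ for small $a\ne0$. As $\cA$ is increasing, $c>c_*$. \hfill$\Box$

\end{document}
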